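\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\wt}{wt}
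\DeclareMathOperator{\cx}{cx}

\begin{document}

\title[Complexity of finite quiver Hecke algebras]
{Complexity of finite quiver Hecke algebras\\ of type $D^{(2)}_{\ell+1}$ and related affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ariki and Park, the finite quiver Hecke algebra $R^{\Lambda_0}(\Lambda_0-\kappa+k\delta)$ of type $D^{(2)}_{\ell+1}$ is simple, representation-finite, tame or wild according as $k=0,1,2$ or $k\ge3$. We prove that its complexity is exactly $k$, for all $k$ and in every characteristic. The same holds for every level one weight in the simply-laced and the twisted affine types.
\end{abstract}

\maketitle

\section*{Introduction}

The representation type of a block of the Hecke algebra of a symmetric group depends on the block only through its weight \cite{EN}. Ariki and Park found the same phenomenon for finite quiver Hecke algebras of twisted affine type \cite{AP1,AP2}. In type $D^{(2)}_{\ell+1}$, every nonzero algebra $R^{\Lambda_0}(\beta)$ has $\beta=\Lambda_0-\kappa+k\delta$ for a unique extremal weight $\kappa$ and a unique $k\ge0$. The main theorem of \cite{AP2} says that the algebra is simple for $k=0$, of finite type but not semisimple for $k=1$, tame for $k=2$, and wild for $k\ge3$. Later work determined the representation type for other parameters, types and levels \cite{AIP,ASW,AHSW}.

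Representation type does not distinguish the values $k\ge3$. In this paper we show that the growth of projective resolutions does. Recall that the complexity of an algebra is the least $c\ge0$ such that the $n$-th term of the minimal projective resolution of any finite-dimensional module has dimension $O(n^{c-1})$. Our main result, Theorem \ref{main}, is the formula
$$\cx R^{\Lambda}(\Lambda-\kappa+k\delta)=k .$$
It holds over any algebraically closed field and for any defining polynomials. It covers type $D^{(2)}_{\ell+1}$ and, with the same proof, every level one weight $\Lambda$ in every simply-laced or twisted affine type. Thus the four cases in \cite{AP2} are the cases of complexity $0$, $1$, $2$ and at least $3$, and the last case splits into infinitely many.

In type $D^{(2)}_{\ell+1}$, the formula for $k\le2$ can be read off from the description of the algebras in \cite{AP2}. For $k\ge3$ we know of no earlier result. In type $A^{(1)}_\ell$ our algebras include the blocks of symmetric groups and of their Hecke algebras \cite{BK}. For symmetric groups the complexity is computed from elementary abelian subgroups \cite{AE}, and for Hecke algebras in characteristic zero from a parabolic subalgebra \cite{BEM,Li,NX}. We have no such subalgebra in the twisted types, and we argue differently.

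The harder half of the theorem is the upper bound. We add a vertex to the Dynkin diagram, so that cyclotomic modules become modules over an ordinary quiver Hecke algebra. Then we study the functor $\Psi$ that reverses words and projects to semistable modules. Every semistable module is approximated by its image under $\Psi^2$. The key point, Proposition \ref{key}, is that the error term is built from convolution products with a perfect factor of weight $a\delta$, for some $a\ge1$. This is a categorical form of the action of the Heisenberg algebra on the basic representation. Such a factor contributes only $a-1$ to the growth of the iterates of $\Psi$, and this closes an induction on $k$.

Several ingredients are borrowed. The extra vertex goes back to \cite{CB,We}. Semistable modules are the semicuspidal modules of \cite{TW}. The weight chosen in Lemma \ref{rock} plays the role of a RoCK block \cite{CK,Ev}. The complex in Proposition \ref{coxeter} is modelled on S.-I.~Kato's complex for affine Hecke algebras \cite{Ka}, and approximation by powers of a twist is familiar from \cite{Ca}. The main results we quote are the theorems of Kang and Kashiwara \cite{KK} and the existence of reflection functors \cite{KKOP,Mu}.

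In \S1 and \S2 we fix notation and recall these results. Semistable modules are studied in \S3. In \S4 we introduce a filtration of the derived category and prove the key proposition. The two bounds and the main theorem are in \S5.

\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field.

\subsection{Cartan datum}
Let $\mathsf{A}=(a_{ij})_{i,j\in I}$ be an affine Cartan matrix of type $X^{(r)}_N$ with $X=A,D$ or $E$. Thus $\mathsf A$ is either simply-laced, where we include $A^{(1)}_1$, or twisted. Let $\mathfrak g$ be its Kac--Moody algebra. We write $\alpha_i$, $h_i$, $r_i$ for the simple roots, coroots and reflections, $\W$ for the Weyl group, $\rl\supset\rl^+$ for the root lattice and its positive cone, and $|\beta|$ for the height of $\beta$. Let $\delta$ be the null root and $\hh=|\delta|\ge2$. We scale the invariant form so that $(\alpha_i|\alpha_i)\in4\Z_{>0}$ for all $i$.

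Fix a dominant weight $\Lambda$ of level one. There is a vertex $o\in I$ with $\langle h_i,\Lambda\rangle=\delta_{io}$. The situation of \cite{AP2} is $\mathsf A=D^{(2)}_{\ell+1}$ and $o=0$. We use the following facts \cite[\S\S6.5, 11.4, 11.9, 12.5, 12.6, 12.13]{Kac}.
\begin{itemize}
\item[(W1)] The weights of $V(\Lambda)$ are the elements $\mu=\kappa-k\delta$ with $\kappa\in\W\Lambda$ and $k\ge0$. The pair $(\kappa,k)$ is unique, and $(\mu|\mu)\le(\Lambda|\Lambda)$. The dominant elements of $\Lambda-\rl^+$ are the weights $\Lambda-k\delta$.
\item[(W2)] For $\kappa\in\W\Lambda$, the space $\bigoplus_kV(\Lambda)_{\kappa-k\delta}$ is free of rank one over the enveloping algebra of $\bigoplus_{m>0}\mathfrak g_{-m\delta}$.
\item[(W3)] The group $\W$ contains translations $\tau_\lambda$, where $\lambda$ runs through a full lattice in $\mathbb{Q}\otimes(\rl/\Z\delta)$. They act trivially on $\rl/\Z\delta$, and $\tau_\lambda\Lambda\equiv\Lambda+\lambda$ modulo $\mathbb{Q}\delta$.
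\end{itemize}

Fix an integer $k_0\ge1$. We shall prove the main theorem for $k\le k_0$.

\begin{lemma}\label{rock}
There are a translation $\tau\in\W$ and an additive map $\theta:\rl\to\mathbb R$ with kernel $\Z\delta$ that have the following property. If $k\le k_0$, $\gamma\in\rl^+\setminus\Z\delta$, and $\tau\Lambda-k\delta+\gamma$ is a weight of $V(\Lambda)$, then $\theta(\gamma)>0$.
\end{lemma}
\begin{proof}
Put $c=k_0(\Lambda|\delta)$ and take an integer $N>c$. The form is positive definite on $\rl/\Z\delta$. So we can choose $\lambda$ such that $(\lambda|\rl)\subseteq N\Z$, and $(\lambda|\gamma)\ne0$ whenever $0<(\gamma|\gamma)\le2c$. Let $\tau=\tau_\lambda$.

For $\gamma$ as in the statement, the inequality in (W1) and $(\Lambda|\gamma)\ge0$ give
$$(\lambda|\gamma)+\tfrac12(\gamma|\gamma)\le c.$$
Hence $(\lambda|\gamma)<0$. Only finitely many $\gamma$ occur, so a small generic perturbation of $-(\lambda|\,\cdot\,)$ on $\rl/\Z\delta$ serves as $\theta$.
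\end{proof}

We fix such $\tau$ and $\theta$, and put $\rho=\Lambda-\tau\Lambda\in\rl^+$.

\subsection{Complexity}
Let $A$ be a finite-dimensional algebra or a graded quiver Hecke algebra. Let $S$ be the direct sum of its simple modules, taken up to grading shift in the second case. For a bounded complex $X$ of finitely generated modules, put
$$\pp_X(s)=\sum_n\dim\Ext^n_A(X,S)\,s^n,$$
where $\Ext$ is summed over all internal degrees. We write $\preceq$ for the coefficientwise order on Laurent series. Then $\pp_{X[1]}=s\,\pp_X$, and $\pp_Y\preceq\pp_X+\pp_{X'}$ for an exact triangle $X\to Y\to X'\to$.

The \emph{complexity} $\cx X$ is the least $c\ge0$ such that $\pp_X\preceq f(s)(1-s)^{-c}$ for some Laurent polynomial $f$. The complexes of complexity $0$ are the \emph{perfect} ones. For finite-dimensional $A$ we put $\cx A=\cx S$. This is the maximal complexity of a module, and it agrees with the definition in the introduction.

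\section{Quiver Hecke algebras}

\subsection{Definition}
Put $\tilde I=I\sqcup\{\infty\}$ and $\tilde\rl=\rl\oplus\Z\alpha_\infty$. Extend the form by
$$(\alpha_\infty|\alpha_i)=-(\Lambda|\alpha_i)\quad(i\in I),\qquad(\alpha_\infty|\alpha_\infty)=\tfrac12(\alpha_o|\alpha_o).$$
This defines a symmetrizable Cartan matrix on $\tilde I$ with $a_{o\infty}=-1$ and $a_{\infty o}=-2$. We have $w\alpha_\infty=\alpha_\infty+\Lambda-w\Lambda$ for $w\in\W$.

For $i\ne j$ in $I$, choose any polynomials $\cQ_{ij}(u,v)=\cQ_{ji}(v,u)$ that are homogeneous of degree $-2(\alpha_i|\alpha_j)$ and in which $u^{-a_{ij}}$ has nonzero coefficient. Here $\deg u=(\alpha_i|\alpha_i)$ and $\deg v=(\alpha_j|\alpha_j)$. Put $\cQ_{ii}=0$ for $i\in\tilde I$, and
$$\cQ_{\infty o}(u,v)=\cQ_{o\infty}(v,u)=v-u^2,\qquad\cQ_{\infty i}=\cQ_{i\infty}=1\quad(i\in I\setminus\{o\}).$$

Let $\gamma$ be a sum of $n$ simple roots. The \emph{quiver Hecke algebra} $R(\gamma)$ \cite{KL1,KL2,Ro} is generated by elements $x_1,\dots,x_n,\psi_1,\dots,\psi_{n-1}$ and by orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in\tilde I^n$ of weight $\gamma$. The $x_a$ and the $e(\nu)$ commute with each other, and
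\begin{gather*}
\psi_ae(\nu)=e(s_a\nu)\psi_a,\qquad \psi_a\psi_b=\psi_b\psi_a\ \ (|a-b|>1),\\
\psi_a^2e(\nu)=\cQ_{\nu_a\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
(\psi_ax_b-x_{s_a(b)}\psi_a)e(\nu)=\delta_{\nu_a\nu_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\nu),\\
(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e(\nu)\\
=\delta_{\nu_a\nu_{a+2}}\frac{\cQ_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-\cQ_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}\,e(\nu).
\end{gather*}
It is graded by $\deg x_ae(\nu)=(\alpha_{\nu_a}|\alpha_{\nu_a})$ and $\deg\psi_ae(\nu)=-(\alpha_{\nu_a}|\alpha_{\nu_{a+1}})$. For a dominant weight $\Lambda'$, the \emph{cyclotomic quotient} $R^{\Lambda'}(\gamma)$ is defined by the further relations $x_1^{\langle h_{\nu_1},\Lambda'\rangle}e(\nu)=0$. The algebras we study are $R^\Lambda(\beta)$ with $\beta\in\rl^+$. They do not involve the vertex $\infty$.

We only use the weights $\gamma\in\rl^+$, called \emph{unframed}, and $\gamma\in\alpha_\infty+\rl^+$, called \emph{framed}. All products below are understood to have at most one framed factor.

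\subsection{Modules and complexes}
The basic facts in this subsection are from \cite{KL1,KL2}. Let $\Pol$ be the subalgebra of $R(\gamma)$ generated by the $x_a$ and the $e(\nu)$. On either side, $R(\gamma)$ is free over $\Pol$ on elements $\psi_w$ $(w\in\mathfrak S_n)$ attached to reduced words. Changing the reduced word changes $\psi_w$ by terms of length at most $l(w)-3$. The center $\mathsf Z$ is a polynomial ring on generators of positive degree, and $R(\gamma)$ is free of finite rank over it. Graded simple modules are finite-dimensional and self-dual up to shift, and their graded characters are linearly independent. We write $q$ for the upward grading shift, and we omit it when it plays no role.

Let $\cD_\gamma$ be the derived category of bounded complexes of finitely generated graded $R(\gamma)$-modules with finite-dimensional cohomology, and let $\cD=\bigoplus_\gamma\cD_\gamma$. We write $\wt X=\gamma$ for $X\in\cD_\gamma$. A finite-dimensional submodule of a finitely generated module $M$ embeds in $M/\mathsf Z_{\ge p}M$ for large $p$. Hence $\cD_\gamma$ is also the bounded derived category of finite-dimensional graded modules. The same holds for any graded quotient of $R(\gamma)$.

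Thick subcategories are assumed to be stable under $q^{\pm1}$, and $\langle\,\cdots\rangle$ denotes the thick subcategory generated by the listed objects.

The functors $\Ind_{\gamma_0,\dots,\gamma_r}$ and $\Res_{\gamma_0,\dots,\gamma_r}$ form an adjoint pair. They are exact and preserve finitely generated projective modules. We write $X\circ Y=\Ind(X\boxtimes Y)$. Inducing minimal resolutions gives
\begin{equation}\label{product}
\pp_{X\circ Y}\preceq C\,\pp_X\pp_Y,
\end{equation}
where $C$ depends only on $\wt X$ and $\wt Y$.

A \emph{word} of $X\in\cD_\gamma$ is a word $\nu$ such that $e(\nu)X$ has nonzero cohomology. A \emph{prefix} of $X$ is a weight $\gamma_1$ such that $\Res_{\gamma_1,\gamma-\gamma_1}X\ne0$.

By the Mackey theorem, $\Res_{\gamma_0,\dots,\gamma_r}(M_0\circ\dots\circ M_t)$ has a filtration indexed by the matrices $(\gamma_{ab})$ with row sums $\wt M_a$ and column sums $\gamma_b$. Each layer is obtained by restricting along the rows and inducing along the columns. Its degree is shifted by $-\sum_{a<a',\,b>b'}(\gamma_{ab}|\gamma_{a'b'})$. In particular, a prefix of $X\circ Y$ is the sum of a prefix of $X$ and a prefix of $Y$.

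Let $\sigma$ be the involution of $R(\gamma)$ that reverses words and sends $x_a$ to $x_{n+1-a}$ and $\psi_a$ to $-\psi_{n-a}$. Then $(X\circ Y)^\sigma\simeq Y^\sigma\circ X^\sigma$. Let $L(i)$ be the simple module over $R(\alpha_i)=\kk[x]$. We write $L(i)^a$ for its convolution powers, and we put $L(\nu)=L(\nu_1)\circ\dots\circ L(\nu_n)$.

\begin{lemma}\label{perfect}
Let $\Sigma$ be a set of words of weight $\gamma$ such that every simple $R(\gamma)$-module has a word in $\Sigma$. Then the perfect objects of $\cD_\gamma$ form the subcategory $\langle L(\nu)\mid\nu\in\Sigma\rangle$.
\end{lemma}
\begin{proof}
Each $L(\nu)$ is perfect by \eqref{product}. Let $P\in\cD_\gamma$ be perfect. By the assumption on $\Sigma$, it lies in the thick subcategory generated by the projective modules $R(\gamma)e(\nu)$ with $\nu\in\Sigma$. The module $R(\gamma)e(\nu)\otimes_{\mathsf Z}\kk$ is filtered by shifts of $L(\nu)$. Hence $P\otimes^L_{\mathsf Z}\kk\in\langle L(\nu)\mid\nu\in\Sigma\rangle$. The generators of $\mathsf Z$ act nilpotently on $P$, so $P\in\langle P\otimes^L_{\mathsf Z}\kk\rangle$.
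\end{proof}

\subsection{Cyclotomic quotients and reflection functors}
Let $E_i$ and $F_i$ be the restriction and induction functors between cyclotomic quotients. The next theorem holds for any symmetrizable Cartan datum.

\begin{thm}[\protect{\cite[\S\S4--6]{KK}}]\label{KK}
Let $M$ be a finite-dimensional graded $R^{\Lambda'}(\gamma)$-module, and put $r=\langle h_i,\Lambda'-\gamma\rangle$.
\begin{enumerate}
\item The functors $E_i$ and $F_i$ are exact and preserve projective modules.
\item There is a natural exact sequence
$$0\to R(\alpha_i)\circ M\to M\circ R(\alpha_i)\to F_iM\to0.$$
The first map is right multiplication by $x_1^{\langle h_i,\Lambda'\rangle}\psi_1\cdots\psi_{|\gamma|}$, and it commutes with the action of $x\in R(\alpha_i)$.
\item Up to shift, $M$ is a direct summand of $E_i^aF_i^aM$ if $0\le a\le r$, and of $F_i^aE_i^aM$ if $0\le a\le-r$.
\item The complexified Grothendieck group of ungraded projective modules over the algebras $R^{\Lambda'}(\gamma)$ is $V(\Lambda')$. The class of $R^{\Lambda'}(\gamma)e(\nu)$ is $f_{\nu_n}\cdots f_{\nu_1}v_{\Lambda'}$.
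\end{enumerate}
\end{thm}

Part (3) is obtained by iterating the $\mathfrak{sl}_2$-relation \cite[Thm.~5.2]{KK} and cancelling by the Krull--Schmidt theorem.

\begin{lemma}\label{words}
Let $\beta\in\rl^+$ and let $M$ be a graded simple $R(\beta)$-module. Then at least one of the following holds.
\begin{enumerate}
\item For some $i\in I$, a word of $M$ begins with $\langle h_i,\Lambda\rangle+1$ letters $i$.
\item We have $\Lambda-\beta=\kappa-a\delta$ with $\kappa\in\W\Lambda$ and $a\ge0$, and $\Lambda-\kappa$ is a prefix of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, then $M$ is an $R^\Lambda(\beta)$-module by \cite[\S2]{LV}. So $\Lambda-\beta=\kappa-a\delta$ is a weight of $V(\Lambda)$. By (W2), this weight space is spanned by the vectors $f_{\nu_n}\cdots f_{\nu_1}v_\Lambda$ for which an initial segment of $\nu$ has weight $\Lambda-\kappa$. By Theorem \ref{KK}(4), one of these $\nu$ is a word of $M$.
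\end{proof}

For $J\subseteq I$, let ${}_JR(\gamma)$ be the quotient of $R(\gamma)$ by the idempotents $e(\nu)$ with $\nu_1\in J$. Let ${}_J\cA$ be the category of finite-dimensional graded modules over these quotients, and let ${}_J\cD\subseteq\cD$ consist of the objects with no word beginning in $J$. We define $\cA_J$ and $\cD_J$ in the same way using last letters, and we write $i$ for $\{i\}$. All these categories are closed under $\circ$.

A module in ${}_J\cA$ is an $R^{\Lambda'}(\gamma)$-module if $\langle h_j,\Lambda'\rangle$ is zero for $j\in J$ and large otherwise. For $i\in J$, Theorem \ref{KK}(2) shows that the resulting endofunctor $F_i$ of ${}_J\cA$ does not depend on $\Lambda'$. The exact sequence there remains valid for finitely generated ${}_JR(\gamma)$-modules $M$, since in each degree $M$ agrees with $M/\mathsf Z_{\ge p}M$ for large $p$. For a bounded complex $Y$ over ${}_J\cA$, it gives a triangle
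\begin{equation}\label{triangle}
L(i)\circ Y\to Y\circ L(i)\to\Cone(x:F_iY\to F_iY)\to.
\end{equation}
As $x$ is nilpotent on $F_iY$, the third term generates the same thick subcategory as $F_iY$.

The following theorem also holds for any symmetrizable Cartan datum. We apply it to the datum on $\tilde I$.

\begin{thm}[\protect{\cite{KKOP}, \cite{Mu}}]\label{reflection}
For each $i$ there is an equivalence of monoidal categories ${}_i\cA\simeq\cA_i$ that commutes with $q$ and sends modules of weight $\gamma$ to modules of weight $r_i\gamma$.
\end{thm}

\section{Semistable modules}

\subsection{Projection}
Let $\eta:\tilde\rl\to\mathbb R$ be additive. Let $\cS^\eta\subseteq\cD$ consist of the objects all of whose prefixes $\gamma_1$ satisfy $\eta(\gamma_1)\le0$. Put
$$\cU^\eta=\langle Y_1\circ Y_2\mid\eta(\wt Y_1)>0\rangle .$$
An object $X\in\cS^\eta$ with $\eta(\wt X)=0$ is called \emph{$\eta$-semistable}.

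\begin{lemma}\label{projection}
We have $\Hom(\cU^\eta,\cS^\eta)=0$, and every $X\in\cD$ lies in a triangle
$$U\to X\to\pi X\to\qquad(U\in\cU^\eta,\ \pi X\in\cS^\eta).$$
Thus $\pi=\pi^\eta$ is an exact functor, left adjoint to the inclusion of $\cS^\eta$. Moreover:
\begin{enumerate}
\item $\pi$ preserves perfect objects.
\item If $\eta(\wt X)=\eta(\wt Y)=0$, then $\pi(X\circ Y)\simeq\pi X\circ\pi Y$.
\item The inclusion of $\cS^\eta$ has a right adjoint. Hence the complexity of an object of $\cS^\eta$ may be computed using only the simple modules in $\cS^\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vanishing follows by adjunction. Suppose that $X\notin\cS^\eta$. Choose a prefix $\gamma_1$ for which $\phi(\gamma_1)=(\eta(\gamma_1),|\gamma_1|)$ is lexicographically maximal. Put $Y=\Res_{\gamma_1,\gamma-\gamma_1}X$, where $\gamma=\wt X$. Then $\Ind Y\in\cU^\eta$.

A prefix of $\Ind Y$ has the form $\gamma'+\gamma''$, where $\gamma'\le\gamma_1$ and $\gamma_1+\gamma''$ are prefixes of $X$. By maximality, $\phi(\gamma'+\gamma'')\le\phi(\gamma_1)$, with equality only if $\gamma'=\gamma_1$ and $\gamma''=0$. The Mackey theorem now shows that the counit $\Ind Y\to X$ becomes an isomorphism after applying $\Res_{\gamma_1,\gamma-\gamma_1}$. So its cone has fewer prefixes on which $\phi$ takes the value $\phi(\gamma_1)$, and none on which $\phi$ is larger. Repeating this step finitely many times gives the triangle. It also gives (1), since $\Ind$ and $\Res$ preserve perfect objects.

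For (2), note that a product of semistable objects is semistable, and that $\cU^\eta$ is stable under multiplication on either side by objects whose weight lies in $\ker\eta$. For (3), conjugate $\pi$ by graded duality, which preserves words.
\end{proof}

Fix $\gamma$ and $J\subseteq I$, and let $\eta(\alpha_j)$ be $1$ for $j\in J$ and $-|\gamma|$ otherwise. In weight $\gamma$ we then have $\cS^\eta={}_J\cD$, so the lemma applies to ${}_J\cD$. If $J=\{i\}$, then $\cU^\eta=\langle L(i)\circ Y\mid Y\in\cD\rangle$.

\subsection{Comparison of extension groups}

\begin{lemma}\label{full}
The natural functor $D^b({}_J\cA)\to{}_J\cD$ is an equivalence.
\end{lemma}
\begin{proof}
Put $\bar P(\nu)={}_JR(\gamma)e(\nu)$. It suffices to show that $\RHom_{R(\gamma)}(\bar P(\nu),N)=e(\nu)N$ for all ${}_JR(\gamma)$-modules $N$. We argue by induction on the length of $\nu=(\nu',i)$. Put $M=\bar P(\nu')$. Let $M'=M\circ R(\alpha_i)$ if $i\notin J$, and $M'=F_iM$ if $i\in J$. In both cases $M'$ is a ${}_JR(\gamma)$-module. For $i\in J$ we have $\RHom(R(\alpha_i)\circ M,N)=0$. Hence in both cases
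$$\RHom(M',N)=\RHom(M\circ R(\alpha_i),N)=\RHom(M,E_iN)=e(\nu)N.$$
In particular $M'\simeq\bar P(\nu)$, which completes the induction.
\end{proof}

Let $\beta\in\rl^+$, and put $B=R^\Lambda(\beta)$ and $\tilde B={}_IR(\alpha_\infty+\beta)$. In $\tilde B$ every surviving word begins with $\infty$, and $\psi_1=0$. The only relation involving $\psi_1$ that does not become trivial is the one for $\psi_1^2$. Write $z$ for the variable on the first strand, and renumber the other strands. Then $\tilde B$ is the quotient of $R(\beta)[z]$ by the relations
$$e(\nu)=0\quad(\nu_1\ne o),\qquad(x_1-z^2)e(\nu)=0\quad(\nu_1=o).$$
So $\tilde B/(z)=B$, and we may regard $B$-modules as $R(\alpha_\infty+\beta)$-modules. We chose $a_{\infty o}=-2$, rather than $-1$, for the sake of the next lemma.

\begin{lemma}\label{compare}
A finite-dimensional graded $R^\Lambda(\beta)$-module has the same complexity over $R^\Lambda(\beta)$ and over $R(\alpha_\infty+\beta)$.
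\end{lemma}
\begin{proof}
By the proof of Lemma \ref{full}, each $\tilde Be(\nu)$ is obtained from $R(\alpha_\infty)=\kk[z]$ by applying exact functors $F_i$. So $z$ is not a zero divisor in $\tilde B$. The presentation above gives $B':=\tilde B/(z^2)\simeq B\otimes\kk[z]/(z^2)$.

Let $M$ and $N$ be $B$-modules. Then $B\otimes^L_{B'}M\simeq\bigoplus_{n\ge0}M[n]$, while $B\otimes^L_{\tilde B}M$ has cohomology only in degrees $0$ and $-1$. The natural map $B\otimes^L_{\tilde B}M\to B\otimes^L_{B'}M$ is bijective on cohomology in these two degrees, because both groups $\mathrm{Tor}_1$ equal $(z)/(z^2)\otimes_BM$. Hence $B\otimes^L_{\tilde B}M\simeq M\oplus M[1]$, and
$$\Ext^n_{\tilde B}(M,N)\simeq\Ext^n_B(M,N)\oplus\Ext^{n-1}_B(M,N).$$
The algebras $B$ and $\tilde B$ have the same graded simple modules. Now apply Lemma \ref{full} and Lemma \ref{projection}(3) with $J=I$.
\end{proof}

\subsection{The Coxeter complex}
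Let $n=|\gamma|\ge1$ and $R=R(\gamma)$. For $T\subseteq\{1,\dots,n-1\}$, let $R_T$ be the subalgebra generated by $\Pol$ and the $\psi_a$ with $a\in T$. For an $R$-module $M$ and $0\le r\le n-1$, put
$$C_r(M)=\bigoplus_{|T|=n-1-r}R\otimes_{R_T}M=\bigoplus_{\gamma_0+\dots+\gamma_r=\gamma}\Ind\Res_{\gamma_0,\dots,\gamma_r}M,$$
where all $\gamma_a$ are nonzero. The natural surjections, with the usual signs of a cube, make $C_\bullet(M)$ a complex with $C_0(M)=M$. Let $w_0\in\mathfrak S_n$ be the longest element. For any word $\nu$ of weight $\gamma$, the degree of $\psi_{w_0}e(\nu)$ is
\begin{equation}\label{degree}
d(\gamma)=\tfrac12\Bigl(\sum_a(\alpha_{\nu_a}|\alpha_{\nu_a})-(\gamma|\gamma)\Bigr).
\end{equation}

\begin{prop}\label{coxeter}
There is a natural exact sequence
$$0\to q^{d(\gamma)}M^\sigma\to C_{n-1}(M)\to\dots\to C_1(M)\to M\to0.$$
Hence every $X\in\cD_\gamma$ lies in a triangle $K\to X\to q^{d(\gamma)}X^\sigma[n-1]\to$, where $K$ is an iterated extension of the objects $C_r(X)[r-1]$ with $r\ge1$.
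\end{prop}
\begin{proof}
We have $R\otimes_{R_T}M=\bigoplus_w\psi_w\otimes M$, where $w$ runs over the permutations with no right descent in $T$. Filter the complex by $l(w)$. The map to $R\otimes_{R_{T'}}M$ lowers the filtration degree of $\psi_w\otimes v$ if $w$ has a right descent in $T'$. So the associated graded complex is the direct sum, over $w$, of $M$ tensored with the cube complex on the subsets of the right ascent set of $w$. This summand is acyclic unless $w=w_0$. Therefore $C_\bullet(M)$ has homology $H$ only at $C_{n-1}(M)$. Moreover, the map
$$y=\sum_w\psi_w\otimes v_w\longmapsto v_{w_0}$$
is a graded linear bijection $H\to q^{d(\gamma)}M$.

Under this bijection, $e(\nu)$ and $x_a$ act as their images under $\sigma$. Put $a'=n-a$. Modulo lower terms, the image of $y\in H$ in $R\otimes_{R_{\{a'\}}}M$ is
$$\psi_{w_0s_{a'}}\otimes(\psi_{a'}v_{w_0}+v_{w_0s_{a'}}).$$
This image is zero, so $v_{w_0s_{a'}}=-\psi_{a'}v_{w_0}$. Since $s_aw_0=w_0s_{a'}$, the coefficient of $\psi_{w_0}$ in $\psi_ay$ is $v_{w_0s_{a'}}$. Hence $\psi_a$ acts as $-\psi_{n-a}$, as required.
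\end{proof}

\section{A filtration of the derived category}

\subsection{Atoms}
An \emph{atom of size $m$} is an object of $\cD$ of weight $m\delta$ or $\alpha_\infty+m\delta$. Let $\cF^j$ be the thick subcategory generated by the products of modules $L(i)$ $(i\in I)$ and atoms whose sizes add up to at most $j$. We put $\cF^{-1}=0$.

These categories are stable under $\sigma$, and $\cF^j\circ\cF^{j'}\subseteq\cF^{j+j'}$. By Lemma \ref{perfect}, $\cF^0$ consists of the perfect objects. By \eqref{triangle}, $F_i$ preserves $\cF^j\cap{}_i\cA$.

For $\gamma=\beta$ or $\gamma=\alpha_\infty+\beta$, let $\lfloor\gamma\rfloor$ be the largest $m$ such that $\beta-m\delta\in\rl^+$.

\begin{lemma}\label{floor}
We have $\cD_\gamma\subseteq\cF^{\lfloor\gamma\rfloor}$.
\end{lemma}
\begin{proof}
We use induction on $|\gamma|$. Suppose first that $\langle h_i,\gamma\rangle\le0$ for all $i\in I$. If $\gamma$ is unframed, it is a multiple of $\delta$. If $\gamma=\alpha_\infty+\beta$, then $\Lambda-\beta$ is dominant, and $\beta$ is a multiple of $\delta$ by (W1). So all objects of weight $\gamma$ are atoms.

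Suppose now that $\langle h_i,\gamma\rangle>0$ for some $i\in I$. By Lemma \ref{projection}, $\cD_\gamma$ is generated by objects $L(i)\circ Y$ and modules $M\in{}_i\cA$. By Theorem \ref{KK}(3), such an $M$ is a summand of $F_iE_iM$. Both $Y$ and $E_iM$ have weight $\gamma-\alpha_i$, so the induction hypothesis applies.
\end{proof}

The next lemma says that, modulo $\cF^{m-1}$, an atom of size $m$ satisfies the same Serre relations as an atom of size $0$.

\begin{lemma}\label{serre}
Let $X$ be an atom of size $m$, let $i\in I$, and put $n=-\langle h_i,\wt X\rangle\ge0$. Then $X\circ L(i)^{n+1}$ lies in the thick subcategory generated by $\cF^{m-1}$ and the objects
$$L(i)^a\circ X'\circ L(i)^{n+1-a}\qquad(1\le a\le n+1,\ \wt X'=\wt X).$$
\end{lemma}
\begin{proof}
Objects of weight $\wt X-\alpha_i$ lie in $\cF^{m-1}$ by Lemma \ref{floor}. So by Lemma \ref{projection} we may assume that $X$ is a module in ${}_i\cA$. Let $\cT_b$ be generated by the objects $L(i)^a\circ X\circ L(i)^{b-a}$ with $1\le a\le b$. Induction on $b$ and \eqref{triangle} give
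$$\langle\cT_b,\,X\circ L(i)^b\rangle=\langle\cT_b,\,F_i^bX\rangle.$$
It remains to show that $M=F_i^{n+1}X$ lies in $\cF^{m-1}$. We have $\langle h_i,\wt M\rangle=n+2$. So $M$ is a summand of $F_i^{n+2}E_i^{n+2}M$ by Theorem \ref{KK}(3). The module $E_i^{n+2}M$ has weight $\wt X-\alpha_i$, and the claim follows.
\end{proof}

\begin{prop}\label{normal}
\leavevmode
\begin{enumerate}
\item The unframed part of $\cF^j$ is generated by the objects $X\circ P$, where $X$ is an atom of size at most $j$ and $P$ is perfect.
\item The framed part of $\cF^j$ is generated by the objects $Y\circ X\circ P_1\circ P_2$, where $X$ is a framed atom of size $m\le j$, $Y\in\cF^{j-m}$, and $P_1$, $P_2$ are perfect with $\Lambda-\wt P_1\in\W\Lambda$ and $\wt P_2\in\Z\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
By induction on $j$, we may work modulo $\cF^{j-1}$.

(1) For an unframed atom $X$ we have $n=0$ in Lemma \ref{serre}. Twisting that lemma by $\sigma$, we may replace $L(i)\circ X$ by objects $X'\circ L(i)$ with $\wt X'=\wt X$. In this way all factors $L(i)$ move to the right of all atoms. A product of atoms is an atom.

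(2) Apply (1) to the factors on the right of the framed atom, and absorb the resulting unframed atom into the framed one. This gives generators $Y\circ X\circ P$ with $X$ and $Y$ as in the statement and $P$ perfect. We use induction on $|\wt P|$. By Lemmas \ref{perfect} and \ref{words}, we may assume that $P=L(\nu)$ and that $\nu$ has one of two forms. If $\nu$ begins with $\langle h_i,\Lambda\rangle+1$ letters $i$, then Lemma \ref{serre} moves at least one factor $L(i)$ from $P$ to $Y$. Otherwise $P=P_1\circ P_2$ as required.
\end{proof}

\subsection{Change of weight}

\begin{lemma}\label{transport}
Let $i\in I$, and let $\eta:\tilde\rl\to\mathbb R$ be additive with $\eta(\alpha_i)\ne0$. There is an equivalence between the $\eta$-semistable objects and the $\eta r_i$-semistable objects that changes weights by $r_i$ and is compatible with $\circ$. Both this equivalence and its inverse preserve membership in each $\cF^j$.
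\end{lemma}
\begin{proof}
Exchanging $\eta$ and $\eta r_i$ if necessary, we assume that $\eta(\alpha_i)>0$. Then $\eta$-semistable objects lie in ${}_i\cD$, and $\eta r_i$-semistable objects lie in $\cD_i$. By Lemma \ref{full} and its twist by $\sigma$, Theorem \ref{reflection} gives an equivalence $\mathsf T:{}_i\cD\to\cD_i$ compatible with $\circ$.

Let $N\in{}_i\cA$ with $\eta(\wt N)=0$, and suppose that $N$ is not semistable. Choose a prefix on which $\eta$ is maximal, and a simple submodule $Y_1\boxtimes Y_2$ of the corresponding restriction. Clearly $Y_1\in{}_i\cA$, and $Y_2\in{}_i\cA$ by maximality. So $N$ fails to be semistable if and only if there is a nonzero map $Y_1\circ Y_2\to N$ with $Y_1,Y_2\in{}_i\cA$ and $\eta(\wt Y_1)>0$. Since $\eta r_i(\alpha_i)<0$, the same argument gives the same criterion in $\cA_i$ for $\eta r_i$. Hence $\mathsf T$ matches the semistable objects.

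Call $Y\in{}_i\cD$ a \emph{piece of size $m$} if its weight lies in $m\delta+\Z\alpha_i$ or in $\alpha_\infty+m\delta+\Z\alpha_i$. We also call every perfect object of ${}_i\cD$ a piece of size $0$. By repeated use of Lemma \ref{projection}, an atom of size $m$ lies in the thick subcategory generated by the objects $L(i)^a\circ Y$ with $Y$ a piece of size $m$. If $Y$ is a piece, then the third term of \eqref{triangle} is a piece of the same size. So we can move all factors $L(i)$ to the far left. Projecting to ${}_i\cD$, we see that $\cF^j\cap{}_i\cD$ is generated by products of pieces of total size at most $j$.

The functor $\mathsf T$ preserves perfect objects, by Lemma \ref{projection}(3) and its twist by $\sigma$. It also preserves the coset of a weight modulo $\Z\alpha_i$. By Lemma \ref{floor}, it therefore sends a piece of size $m$ into $\cF^m$. Hence $\mathsf T(\cF^j\cap{}_i\cD)\subseteq\cF^j$. The same argument applies to $\sigma\mathsf T^{-1}\sigma$.
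\end{proof}

\subsection{The key proposition}
Extend the map $\theta$ of Lemma \ref{rock} to $\tilde\rl$ by $\theta(\alpha_\infty)=0$, and put $\theta'=\theta\tau^{-1}$. Then $\theta'=\theta$ on $\rl$, and $\theta'(\alpha_\infty+\rho)=0$. The weights killed by $\theta$ are exactly the weights of atoms.

Suppose that the weight $\gamma$ of an atom of size $k$ is written as $\gamma_1+\gamma_2$ with $\theta(\gamma_1)\ne0$. Then $\lfloor\gamma_1\rfloor+\lfloor\gamma_2\rfloor<k$. So Lemma \ref{floor} gives
\begin{equation}\label{unstable}
\cU^\theta\cap\cD_\gamma\subseteq\cF^{k-1}\qquad(\gamma=k\delta\text{ or }\alpha_\infty+k\delta).
\end{equation}

Let $\cI^\eta$ be the thick subcategory generated by the products $X_1\circ P\circ X_2$ of $\eta$-semistable objects in which $P$ is perfect of weight $a\delta$ for some $a\ge1$. We allow $X_1$ and $X_2$ to have weight zero.

\begin{prop}\label{key}
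Let $1\le k\le k_0$, and let $\gamma=k\delta$ or $\alpha_\infty+k\delta$. Then
$$\pi^\theta(\cF^{k-1}\cap\cD_\gamma)\subseteq\cI^\theta.$$
\end{prop}
\begin{proof}
Let $\gamma=k\delta$. A generator $X\circ P$ from Proposition \ref{normal}(1) has $\wt P=a\delta$ with $a\ge1$. By Lemma \ref{projection}, its projection is $\pi X\circ\pi P\in\cI^\theta$. The same holds for $\theta'$.

Now let $\gamma=\alpha_\infty+k\delta$. By \eqref{unstable}, $\pi^\theta$ preserves $\cF^{k-1}\cap\cD_\gamma$. So we must show that every $\theta$-semistable object of $\cF^{k-1}\cap\cD_\gamma$ lies in $\cI^\theta$. No $\W$-conjugate of $\theta$ vanishes on an $\alpha_i$ with $i\in I$. Hence we can apply Lemma \ref{transport} along an expression of $\tau$ as a product of simple reflections. The resulting equivalence matches $\cI^\theta$ with $\cI^{\theta'}$. It is therefore enough to prove that
$$\pi^{\theta'}(\cF^{k-1}\cap\cD_{\alpha_\infty+\rho+k\delta})\subseteq\cI^{\theta'}.$$

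Take a generator $Y\circ X\circ P_1\circ P_2$ from Proposition \ref{normal}(2). Here $X$ has size $m\le k-1$, $Y\in\cF^{k-1-m}$, $\wt P_1=\Lambda-\kappa$ with $\kappa\in\W\Lambda$, and $\wt P_2=a\delta$. Comparing weights, we find that
$$\tau\Lambda-k\delta+\wt Y=\kappa-(m+a)\delta,$$
which is a weight of $V(\Lambda)$. If $\wt Y\notin\Z\delta$, then $\theta'(\wt Y)>0$ by Lemma \ref{rock}, and the projection of the generator is zero. Otherwise $\kappa=\tau\Lambda$, and the projection is
$$\pi Y\circ\pi(X\circ P_1)\circ\pi P_2.$$
If $a\ge1$, this lies in $\cI^{\theta'}$. If $a=0$, then $Y$ has weight $(k-m)\delta$, and $\pi Y\in\cI^{\theta'}$ by the unframed case.
\end{proof}

\section{Complexity}

\subsection{The upper bound}
In this subsection, semistability and $\pi$ refer to $\theta$. For an atom $X$ of size $m$, define
$$\Psi X=\pi(X^\sigma)[-m(\hh-1)].$$
By Lemma \ref{projection}, the functor $\Psi$ is exact, it preserves perfect objects, and $\Psi(X\circ Y)\simeq\Psi Y\circ\Psi X$.

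\begin{lemma}\label{psi}
Let $X$ be a semistable atom of size $m\ge1$ and weight $\gamma$. Put $m'=m-1$ if $X$ is unframed, and $m'=m$ if $X$ is framed.
\begin{enumerate}
\item There is a triangle $K'\to\Psi X\to q^{d(\gamma)}X[m']\to$. Here $K'$ is an iterated extension of the objects $\Psi(\Ind\Res_{\gamma_0,\dots,\gamma_r}X)[r-1]$, where $r\ge1$ and the $\gamma_a$ are nonzero elements of $\ker\theta$.
\item There is a triangle $U'\to X\to\Psi^2X[2m(\hh-1)]\to$ with $U'\in\pi(\cF^{m-1})$.
\item If the cohomology of $X$ lies in degrees $\le0$, then so does that of $\Psi X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $\Psi$ to the triangle in Proposition \ref{coxeter}. We have $\Psi(X^\sigma[|\gamma|-1])\simeq X[m']$. Consider a term $\Ind\Res_{\gamma_0,\dots,\gamma_r}X$. If $\theta$ is positive on some partial sum $\gamma_0+\dots+\gamma_a$, the term is zero. If $\theta$ is negative on some partial sum, the twist of the term by $\sigma$ lies in $\cU^\theta$, so $\Psi$ kills the term.

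(2) Apply $\pi\sigma$ to the triangle $U\to X^\sigma\to\pi(X^\sigma)\to$, and use \eqref{unstable}.

(3) We may assume that $X$ is a module. The restrictions in (1) are filtered by outer tensor products of semistable modules of smaller height. Since $m'\ge0$ and $r\ge1$, the claim follows by induction on the height. The induction starts because $\Psi$ is the identity on atoms of size $0$.
\end{proof}

Let $\cG(c)$ be the class of semistable objects $X$ for which there is a Laurent polynomial $f$, independent of $t$, such that
$$\pp_{\Psi^tX}\preceq f(s)(1-s)^{-c}\qquad\text{for all }t\ge0.$$
This is a thick subcategory, and its objects have complexity at most $c$. By \eqref{product},
\begin{equation}\label{additive}
\cG(c)\circ\cG(c')\subseteq\cG(c+c').
\end{equation}

\begin{lemma}\label{gain}
A perfect semistable object $P$ of weight $a\delta$, with $a\ge1$, lies in $\cG(a-1)$.
\end{lemma}
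\begin{proof}
If $a=1$, then $\Psi P\simeq P$ up to grading shift by Lemma \ref{psi}(1), and the claim is clear.

Let $a\ge2$. By Lemma \ref{perfect} and the Mackey theorem, each $\Res_{a_0\delta,\dots,a_r\delta}P$ lies in the thick subcategory generated by outer tensor products $P_0\boxtimes\dots\boxtimes P_r$ of perfect objects. By induction and \eqref{additive}, we have $\Psi P_r\circ\dots\circ\Psi P_0\in\cG(a-r-1)$. So the object $K'$ in Lemma \ref{psi}(1) lies in $\cG(a-2)$. Hence, for a suitable $f$ and all $t\ge0$,
$$\pp_{\Psi^{t+1}P}\preceq f(s)(1-s)^{2-a}+s^{a-1}\pp_{\Psi^tP}.$$
Iterating, we obtain
$$\pp_{\Psi^tP}\preceq f(s)(1-s)^{1-a}+s^{t(a-1)}\pp_P.$$
Finally, $\pp_P$ is a Laurent polynomial, and $s^{t(a-1)}\preceq(1-s)^{-1}\preceq(1-s)^{1-a}$.
\end{proof}

\begin{prop}\label{upper}
Let $m\le k_0$. Every semistable atom of size $m$ lies in $\cG(m)$, and every object of $\cF^m$ has complexity at most $m$.
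\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $X$ be a semistable atom of size $m\ge1$. By Proposition \ref{key}, the object $U'$ in Lemma \ref{psi}(2) is built from products $X_1\circ P\circ X_2$. The sizes $m_1$, $a$, $m_2$ of the factors add up to $m$, and $P$ is perfect with $a\ge1$. By the induction hypothesis, Lemma \ref{gain} and \eqref{additive}, such a product lies in
$$\cG(m_1+(a-1)+m_2)=\cG(m-1).$$
Hence $U'\in\cG(m-1)$.

Put $u=2m(\hh-1)>0$. For a suitable $f$ and all $t\ge0$, we get
$$\pp_{\Psi^tX}\preceq f(s)(1-s)^{1-m}+s^u\pp_{\Psi^{t+2}X}.$$
Iterating $N$ times gives
$$\pp_{\Psi^tX}\preceq f(s)(1-s)^{-m}+s^{uN}\pp_{\Psi^{t+2N}X}.$$
By Lemma \ref{psi}(3), the exponents occurring in $\pp_{\Psi^{t+2N}X}$ are bounded below independently of $N$. So each coefficient of the last term vanishes for large $N$. Thus $X\in\cG(m)$.

By \eqref{unstable}, an arbitrary atom of size $m$ is an extension of a semistable atom and an object of $\cF^{m-1}$. So it has complexity at most $m$. The assertion on $\cF^m$ now follows from \eqref{product}.
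\end{proof}

\begin{cor}\label{orbit}
For $k\le k_0$, the complexity of $R^\Lambda(\Lambda-\kappa+k\delta)$ does not depend on $\kappa\in\W\Lambda$, and it is at most $k$. The set of complexities of its graded modules is also independent of $\kappa$.
\end{cor}
\begin{proof}
By Theorem \ref{KK}(1), the functors $E_i$ and $F_i$ do not increase complexity. Let $\mu$ be a weight with $r=\langle h_i,\mu\rangle\ge0$. By Theorem \ref{KK}(3), the functors $F_i^r$ and $E_i^r$ between the weights $\mu$ and $r_i\mu$ preserve the complexity of each module. This proves the independence. For $\kappa=\Lambda$, the bound follows from Lemma \ref{compare} and Proposition \ref{upper}, since the simple modules of $R^\Lambda(k\delta)$ are gradable.
\end{proof}

\subsection{Simple modules of weight $\delta$}
From now on we keep track of the grading. We write $\Ext^n(M,N)_0$ for the degree zero part, and we put $d=d(\delta)$. By \eqref{degree}, $d>0$.

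\begin{lemma}\label{periodic}
Let $L$ be a $\theta$-semistable simple module of weight $\delta$. Then $L$ is not perfect. For all sufficiently large $n$ and all graded simple modules $M$,
$$\Ext^{n+2(\hh-1)}(L,q^{2d}M)_0\simeq\Ext^n(L,M)_0.$$
\end{lemma}
\begin{proof}
Lemma \ref{psi}(1) gives
\begin{equation}\label{shift}
\pi(L^\sigma)\simeq q^dL[\hh-1].
\end{equation}
By Lemma \ref{psi}(2), there is therefore a map $L\to q^{2d}L[2(\hh-1)]$ with perfect cone. This proves the periodicity.

Put $R=R(\delta)$. Taking the coefficient of $\psi_{w_0}$ defines a map of left $\Pol$-modules $\epsilon:R\to\Pol$. If $l(v)+l(w)\le l(w_0)$, then $\epsilon(\psi_v\psi_w)$ is $1$ for $vw=w_0$ and $0$ otherwise. So the pairing $(y,y')\mapsto\epsilon(yy')$ is unitriangular, and it gives isomorphisms
$$Re(\nu)\simeq q^d\Hom_\Pol(R,\Pol\,e(w_0\nu)).$$
By \eqref{degree}, the degrees of the elements $x_1e(\nu),\dots,x_\hh e(\nu)$ add up to $2d$. We now use adjunction and the Koszul resolution over $\Pol$. They show that $\Ext^n_R(L^\sigma,R)=0$ for $n\ne\hh$, and that $\Ext_R^\hh(L^\sigma,R)$ has the same graded character as the right module $q^{-d}\Hom_\kk(L,\kk)$. As the latter is simple, the two modules are isomorphic.

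Suppose that $L$ is perfect. Then so is $L^\sigma$, and we let $G_\bullet$ be its minimal projective resolution. By the previous paragraph, $\Hom_R(G_\bullet,R)$ is a minimal projective resolution of $q^{-d}\Hom_\kk(L,\kk)$. Hence $G_\bullet$ has length $\hh$, and $G_\hh$ is the projective cover of $q^dL$.

Let $M$ be a graded semistable simple module. By \eqref{shift},
$$\Ext^n(L,M)_0\simeq\Ext^{n+\hh-1}(L^\sigma,q^dM)_0.$$
This is zero for $n\ge2$. For $n=1$, it is one-dimensional if $M\simeq L$ and zero otherwise. Therefore
$$\sum_n(-1)^n\dim\Ext^n(L,M)_0=0.$$
By the right adjoint in Lemma \ref{projection}(3), the same equality holds for every graded simple module $M$. So each indecomposable graded projective module occurs equally often in the even and the odd terms of the minimal resolution of $L$. This forces $L=0$, a contradiction.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
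For $1\le k\le k_0$, the algebra $R^\Lambda(\rho+k\delta)$ has a graded simple module of complexity at least $k$.
\end{prop}
\begin{proof}
We regard modules over this algebra as $R(\alpha_\infty+\rho+k\delta)$-modules. A nonzero prefix of such a module has the form $\alpha_\infty+\beta$, where $\Lambda-\beta$ is a weight of $V(\Lambda)$. By Lemma \ref{rock}, all these modules are $\theta'$-semistable.

By (W2) we have $(\mathfrak g_{-\delta})^kV(\Lambda)_{\tau\Lambda}\ne0$. So Theorem \ref{KK}(4) provides a graded simple module $M$ such that
$$Y=\Res_{\alpha_\infty+\rho,\delta,\dots,\delta}M\ne0.$$
Since $\cx Y\le\cx M$, it suffices by Lemma \ref{compare} to show that $\cx Y\ge k$.

Let $Y'=L_0\boxtimes L_1\boxtimes\dots\boxtimes L_k$ be a simple submodule of $Y$. After shifting $M$, we may assume that all $L_a$ are self-dual. They are $\theta'$-semistable, and $M$ is a quotient of $L_0\circ\dots\circ L_k$. The module $L_0$ is an $R^\Lambda(\rho)$-module. It is perfect by Corollary \ref{orbit} and Lemma \ref{compare}.

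Consider a matrix $(\gamma_{ab})$ that contributes to the Mackey filtration of the restriction of $L_0\circ\dots\circ L_k$. The sum of the first few entries of row $a$ is a prefix of $L_a$, so $\theta'$ is nonpositive on it. But $\theta'$ vanishes on every column sum. Hence $\theta'(\gamma_{ab})=0$ for all $a$ and $b$. No $L_a$ has a nonzero proper prefix in $\ker\theta'$. For $a\ge1$ this holds because $\delta$ is indivisible, and for $a=0$ because $\tau\Lambda+m\delta$ is not a weight when $m>0$. So the matrix just permutes the last $k$ factors. Since $(\delta|\delta)=0$, every composition factor of $Y$ has the form
\begin{equation}\label{factors}
L_0\boxtimes L_{w(1)}\boxtimes\dots\boxtimes L_{w(k)}\qquad(w\in\mathfrak S_k),
\end{equation}
with no grading shift.

For a module $X$ over a quiver Hecke algebra, or over a tensor product of such algebras, put
$$b_{n,e}(X)=\dim\Ext^n(X,q^eS)_0,$$
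where $S$ is the sum of the self-dual simple modules. Define $\omega(n,e)=n-(\hh-1)e/d$. Let $a\ge1$. By Lemma \ref{periodic}, the support of $b_{n,e}(L_a)$ is infinite, and for large $n$ the function $b_{n,e}(L_a)$ is invariant under a translation that preserves $\omega$. So $\omega$ takes finitely many values on this support. Let $\omega_a$ be the largest value that it takes infinitely often. Let $\omega_0$ be the maximum of $\omega$ on the finite support of $b_{n,e}(L_0)$, and put $\Omega=\omega_0+\dots+\omega_k$.

Write $b^=_N(X)$ for the sum of the $b_{n,e}(X)$ with $n\le N$ and $\omega(n,e)=\Omega$. Write $b^>_N(X)$ for the corresponding sum with $\omega(n,e)>\Omega$. By the K\"unneth formula, each module $X$ in \eqref{factors} satisfies
$$b^=_N(X)\ge cN^k\quad(N\gg0),\qquad b_N^>(X)=O(N^{k-1}),$$
for some $c>0$. For the second estimate, note that if $\omega>\Omega$, then some factor $L_a$ with $a\ge1$ must contribute one of its finitely many classes with $\omega>\omega_a$. It follows that $b^>_N(Y/Y')=O(N^{k-1})$.

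In the exact sequence
$$\Ext^n(Y,q^eS)_0\to\Ext^n(Y',q^eS)_0\to\Ext^{n+1}(Y/Y',q^eS)_0,$$
the second map raises $\omega$ by one. Hence
$$b^=_N(Y)\ge b^=_N(Y')-b^>_{N+1}(Y/Y')\ge cN^k-O(N^{k-1}).$$
Therefore $\cx Y\ge k$.
\end{proof}

\subsection{Complexity of $R^\Lambda(\beta)$}
By (W1) and Theorem \ref{KK}(4), the following theorem covers all nonzero algebras $R^\Lambda(\beta)$.

\begin{thm}\label{main}
Let $\mathsf A$ be of type $D^{(2)}_{\ell+1}$ or, more generally, of any simply-laced or twisted affine type. Let $\Lambda$ be a dominant weight of level one, let $\kappa\in\W\Lambda$, and let $k\ge0$. Over any algebraically closed field, and for any choice of the polynomials $\cQ_{ij}$,
$$\cx R^\Lambda(\Lambda-\kappa+k\delta)=k.$$
Moreover, each of $0,1,\dots,k$ is the complexity of some module over this algebra.
\end{thm}
\begin{proof}
Take $k_0\ge k$. The formula follows from Corollary \ref{orbit} and Proposition \ref{lower}.

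For the last assertion, we may assume that $\kappa=\Lambda$ by Corollary \ref{orbit}. It suffices to show that every complexity attained by a graded $R^\Lambda(m\delta)$-module is attained by a graded $R^\Lambda((m+1)\delta)$-module. Let $0\le\beta<\delta$, and put $\gamma=\delta-\beta$ and $\mu=\Lambda-m\delta-\beta$. Then
$$(\mu|\gamma)=(\Lambda|\gamma)+(\gamma|\gamma)>0.$$
So there is an $i$ with $\beta+\alpha_i\le\delta$ and $\langle h_i,\mu\rangle>0$. By Theorem \ref{KK}(1) and (3), the functor $F_i$ preserves the complexity of each graded $R^\Lambda(m\delta+\beta)$-module. Starting from $\beta=0$ and repeating this step, we reach $\beta=\delta$.
\end{proof}

Combining this with the main theorem of \cite{AP2}, we see that a nonzero finite quiver Hecke algebra of type $D^{(2)}_{\ell+1}$ is tame exactly when its complexity is $2$, and wild exactly when its complexity is at least $3$. Complexity is invariant under stable equivalences of Morita type and, more generally, under separable equivalences. So algebras with different values of $k$ are never equivalent in either sense, even if their Lie types differ.

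We do not determine the complexity in higher level, or in the untwisted types $B$, $C$, $F$ and $G$. In that generality, the integer $k$ by which $\Lambda-\beta$ lies below a maximal weight is no longer the answer. For example, $R^{2\Lambda_0}(\alpha_0)$ in type $D^{(2)}_{\ell+1}$ and $R^{\Lambda_0}(\alpha_0+\alpha_1)$ in type $C^{(1)}_\ell$ both belong to maximal weights. Both are isomorphic to $\kk[x]/(x^2)$, which has complexity one.

\end{document}
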